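\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ps}{p\!\!\!/}
\newcommand{\ns}{n\!\!\!/}

\begin{document}

\begin{center}
{\LARGE\bf The Jacobi identity for Dirac-like brackets\\[2mm]
off the constraint surface}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Dirac-like brackets for redundant second-class constraints are known to obey
the Jacobi identity on the constraint surface. We determine when they can obey
it off the surface. Every such bracket defines a projector whose curvature
violates the identity at first order in the constraints. If that curvature
vanishes, a redefinition removes the violation to all orders. A bracket with the
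strong Jacobi identity exists if and only if the bundle of constraints admits a
flat connection. For fermionic constraints this holds without any Ansatz for the
bracket. For the Brink-Schwarz superparticle, on a region containing a celestial
sphere of null momenta, such a bracket exists in $D=3$, while in $D=4,6,10$
there is none, covariant or not. For a fractional spin particle in $2+1$
dimensions we compute the violation exactly and show that no Poincar\'e
invariant bracket avoids it.
\end{abstract}

\section{Introduction}

Manifest covariance usually requires variables that are not physical. The
Hamiltonian formalism removes them by constraints, of which Dirac \cite{dirac}
distinguished two kinds. First-class constraints generate gauge transformations.
Second-class constraints (SCC),
\be
\chi_\alpha\approx0,\qquad \alpha=1,\ldots,n,
\ee
define a surface $\Sigma$ which is itself a phase space. If they are
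independent, the matrix $C_{\alpha\beta}=\{\chi_\alpha,\chi_\beta\}$ of their
Poisson brackets (PB) is invertible, and they are eliminated by the Dirac
bracket (DB)
\be
\{F,G\}_{DB}=\{F,G\}-\{F,\chi_\alpha\}(C^{-1})^{\alpha\beta}\{\chi_\beta,G\}.
\ee
The DB obeys the Jacobi identity {\it strongly}, by which we mean in a whole
neighbourhood of $\Sigma$ \cite{dirac,ht}.

Covariant SCC are often redundant. Then $C^{-1}$ has to be replaced by a
generalized inverse $M$, which gives a Dirac-like bracket $\{\,,\}^*$. Abreu,
Dalmazi and Silva \cite{ads} proved that
\be
J(F,G,H)\equiv\{F,\{G,H\}^*\}^*+\mbox{cyclic}
\ee
vanishes on $\Sigma$, for any number of stages of reducibility (see also
\cite{dgl,biz}). More is needed if the bracket is to be the classical limit of
the commutator in an associative algebra of phase-space functions, before the
constraints are imposed. In that case $J$ must vanish off $\Sigma$ as well.

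Partial answers are known. Deriglazov, Galajinsky and Lyakhovich \cite{dgl}
analysed the general Poincar\'e covariant Ansatz for a massive superparticle in
$D=9$ and found that it cannot obey the identity strongly. Chandre \cite{ch1}
gave a sufficient condition, namely that all the $\chi_\alpha$ be Casimir
functions of the new bracket. Bizdadea et al.\ \cite{biz} pass to independent
constraints in an enlarged phase space. Batalin, Grigoriev and Lyakhovich
\cite{bgl} treat SCC as a section of a vector bundle and use a connection to
define a bracket, which in general obeys the identity only on $\Sigma$.

Here we give a necessary and sufficient condition, both for a given choice of
projector (Theorem \ref{t1}) and for the existence of any strong bracket
(Theorems \ref{t2} and \ref{t3}). We then apply it to the two models of
\cite{ads}. In both, the result of that paper turns out to be optimal for
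covariant brackets. For the $D=10$ superparticle it is optimal even without
covariance.

The use of a connection on the bundle of constraints is taken from \cite{bgl}.
The way a bracket induces a connection normal to a symplectic leaf is familiar
in Poisson geometry \cite{vor,cf,cm}. What we add is the identification of the
obstruction for {\it every} Dirac-like bracket, the converse construction, and
the consequences for the two models.

\section{Dirac-like brackets}

Until Section 3.4 all variables are bosonic. The phase space is a
finite-dimensional symplectic manifold, which we may shrink to a neighbourhood
of $\Sigma$, and all functions are smooth. We make the usual regularity
assumption: near each point of $\Sigma$, some $r$ of the $\chi_\alpha$ have
independent differentials and the others are combinations of these $r$. Being
second class means that $C$ has rank $r$ on $\Sigma$. The $\chi_\alpha$ generate
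the ideal $\cI$ of functions vanishing on $\Sigma$. We write $\cO(\chi^2)$ for
elements of $\cI^2$, which are the functions that vanish on $\Sigma$ together
with their first derivatives.

At a point $z\in\Sigma$ the differentials $\dd\chi_\alpha$ span an
$r$-dimensional space $E_z$. These spaces form the conormal bundle $E$ of
$\Sigma$, which we call the {\it constraint bundle}. It depends only on
$\Sigma$, and its sections are the elements of $\cI$ modulo $\cI^2$. Treating
$\chi$ as a row, we can write any section as $\chi w$ for a column $w$. If
$\chi w=0$ in $E_z$ then $Cw=0$. The two conditions are equivalent, since each
defines a subspace of dimension $n-r$.

As in \cite{ads}, take a smooth antisymmetric matrix $M$ and put
\be\label{br}
\delta_FG\equiv\{F,G\}^*=\{F,G\}+F_\alpha M^{\alpha\beta}G_\beta,
\qquad F_\alpha\equiv\{F,\chi_\alpha\}.
\ee
If $\hat F$ is the column with entries $F_\alpha$, then
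\be\label{dchi}
\delta_F\chi=\hat F^T(1-MC).
\ee
The bracket is {\it Dirac-like} if this vanishes on $\Sigma$ for all $F$. That
condition is $\dd\chi\,(1-MC)\approx0$, which has the two equivalent forms
\be\label{cond}
CMC\approx C,\qquad\qquad \chi\,(1-MC)=\cO(\chi^2).
\ee
It follows that
\be
P\equiv MC\,|_\Sigma
\ee
is a projector with the same kernel as $C$. The map $w\mapsto\chi w$ identifies
its image $W$ with $E$.

Conversely, let $W$ be any complement of $\ker C$, and let the columns of $B$ be
a local basis of $W$. Then
\be\label{inv}
M=B\,(B^TCB)^{-1}B^T
\ee
is independent of the basis, and $MC$ projects on $W$ along $\ker C$. We call
(\ref{inv}) the inverse of $C$ on $W$.

A function $F$ is first class if $F_\alpha\approx0$. Every function $f$ on
$\Sigma$ has a first-class extension, since we may replace any extension $F$ by
$F-F_\alpha M^{\alpha\beta}\chi_\beta$. For first-class $F$, both
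$\{F,\cdot\}$ and $\delta_F$ reduce on $\Sigma$ to the Hamiltonian vector field
$X_f=\{f,\cdot\}_\Sigma$. These fields span the tangent spaces of $\Sigma$. In
particular all Dirac-like brackets agree on $\Sigma$, whatever the choice of
$W$. Off $\Sigma$ this choice will be decisive.

We shall call a bracket {\it projected} if there is a matrix $Q$ for which
\be\label{proj}
Q^2=Q,\qquad \chi Q=\chi,\qquad QM=M,\qquad MCQ=Q
\ee
hold strongly. Any Dirac-like bracket can be replaced by a projected one. Let
$\rho$ be the projection of a tubular neighbourhood onto $\Sigma$, and define
\be\label{tilde}
Q=P\circ\rho,\qquad \tilde\chi=\chi Q,\qquad
\tilde M=\mbox{inverse of }\{\tilde\chi,\tilde\chi\}\mbox{ on the image of }Q.
\ee
By (\ref{cond}), $\tilde\chi=\chi+\cO(\chi^2)$. Hence the $\tilde\chi_\alpha$
are again $n$ regular SCC for $\Sigma$, with the same matrix $C$ on $\Sigma$,
and $\tilde M$ exists near $\Sigma$. The pair $(\tilde\chi,\tilde M)$ satisfies
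(\ref{proj}) and has the same projector $P$.

\section{Jacobi identity off the $\chi_\alpha=0$ surface}

\subsection{An exact formula}

Put $F^\beta=F_\alpha M^{\alpha\beta}$, so that
$\delta_F=\{F,\cdot\}+F^\beta\{\,\cdot\,,\chi_\beta\}$. Insert (\ref{br}) in $J$
and relabel terms cyclically. The terms without $M$ cancel by the Jacobi
identity for the PB, and the rest are
\begin{align}
J=\sum_{\rm cyc}\Big[&\,F_\alpha G_\beta\,\delta_HM^{\alpha\beta}
+F^\alpha\big(\{\{G,H\},\chi_\alpha\}-\{G,H_\alpha\}+\{H,G_\alpha\}\big)
\nonumber\\
&+F^\alpha G^\beta\big(\{H_\beta,\chi_\alpha\}-\{H_\alpha,\chi_\beta\}\big)\Big].
\end{align}
By the same identity, the first round bracket is zero and the second equals
$-\{H,C_{\alpha\beta}\}$. We may replace the latter by
$-\delta_HC_{\alpha\beta}$, because
$\sum_{\rm cyc}F^\alpha G^\beta H^\gamma\{C_{\alpha\beta},\chi_\gamma\}=0$.
Thus for any antisymmetric $M$,
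\be\label{gen}
J=\sum_{\rm cyc}\hat F^T\big(\delta_HM+M\,\delta_HC\,M\big)\hat G .
\ee
A related expression, under extra assumptions, is eq.~(2.18) of \cite{dgl}.

Now let the bracket be projected. Then $MCM=M$, and differentiation gives
\[
\delta M+M\,\delta C\,M=\delta M\,(1-CM)+(1-MC)\,\delta M .
\]
Together with (\ref{dchi}), this turns (\ref{gen}) into
\be
J=\sum_{\rm cyc}\big(\delta_F\chi\;\delta_HM\,\hat G
-\delta_G\chi\;\delta_HM\,\hat F\big).
\ee
From (\ref{dchi}) and (\ref{proj}) we have $(\delta_F\chi)Q=0$. Differentiating
$\chi=\chi Q$ and $M=QM$ then gives
\[
\delta_F\chi=\chi\,\delta_FQ,\qquad
\delta_F\chi\;\delta_HM=\chi\,\delta_FQ\;\delta_HQ\,M .
\]
One more cyclic relabelling yields the exact result
\be\label{exact}
J(F,G,H)=\sum_{\rm cyc}\chi_\gamma\,
[\,\delta_FQ,\,\delta_GQ\,]^\gamma{}_\beta\;M^{\beta\alpha}\,\{\chi_\alpha,H\},
\ee
where $[\,,]$ is the matrix commutator.

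\subsection{The first-order obstruction}

Next consider an arbitrary Dirac-like bracket, with no condition on $M$ off
$\Sigma$. The derivation $\delta_F$ preserves $\cI$ and $\cI^2$, so it acts on
sections of $E$. Let $F$ be first class. We rewrite (\ref{dchi}) as
\[
\delta_F\chi=\{F,\chi(1-MC)\}+\chi\,\{F,MC\}.
\]
The first term is $\cO(\chi^2)$, by (\ref{cond}) and because $\{F,\cdot\}$
preserves $\cI^2$. So $\delta_F\chi=\chi\,X_fP$ modulo $\cI^2$. This says that
$\delta_F$ acts on $E$ as $\nabla_{X_f}$, where $\nabla$ is the connection
\be\label{conn}
\nabla(\chi w)=\chi\,\dd(Pw).
\ee
It is well defined because $\chi w$ determines $Pw$. From
$\nabla_X\nabla_Y\chi=\chi\,(XP)(YP)+\chi\,XYP$ we read off its curvature,
\be
R(X,Y)\chi=\chi\,[XP,YP].
\ee
Thus $R=0$ exactly when $P\,\dd P\wedge\dd P=0$ on $\Sigma$.

If $G$ is also first class, then $\{F,G\}^*=\{F,G\}+\cO(\chi^2)$ is first class,
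and its vector field on $\Sigma$ is $[X_f,X_g]$. Therefore, for $\varphi\in\cI$,
\be\label{curv}
J(F,G,\varphi)=\big(\delta_F\delta_G-\delta_G\delta_F-\delta_{\{F,G\}^*}\big)\varphi
=R(X_f,X_g)\varphi+\cO(\chi^2).
\ee

Suppose now that $R=0$, and apply (\ref{exact}) to the bracket (\ref{tilde}).
Since $\tilde\chi=\tilde\chi Q$, each term contains the two-form
$Q\,\dd Q\wedge\dd Q=\rho^*(P\,\dd P\wedge\dd P)$, which is zero throughout the
neighbourhood. We have proved:

\begin{theorem}\label{t1}
For every Dirac-like bracket and all first-class $F,G$,
\[
J(F,G,\chi)=\chi\,[X_fP,\,X_gP]+\cO(\chi^2).
\]
If $P\,\dd P\wedge\dd P\neq0$ somewhere on $\Sigma$, the Jacobi identity fails
at first order in the constraints, however $M$ is continued off $\Sigma$. If
$P\,\dd P\wedge\dd P=0$, the bracket {\rm(\ref{tilde})}, which has the same
projector and constraints $\tilde\chi=\chi+\cO(\chi^2)$, satisfies the Jacobi
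identity strongly.
\end{theorem}

The Casimir condition of \cite{ch1} is a special case of flatness. It gives
$\nabla\chi_\alpha=0$ for all $\alpha$. The linear relations among the
$\dd\chi_\alpha$ then have constant coefficients on each component of $\Sigma$,
so the redundancy can be removed by discarding constraints.

\subsection{Existence of a strong bracket}

We now allow any set of SCC for $\Sigma$. By (\ref{curv}), a bracket with
$J=\cO(\chi^2)$ provides a flat connection on $E$.

Conversely, let $E$ carry any flat connection. Cover $\Sigma$ by open sets with
parallel frames $e_1,\ldots,e_r$. On overlaps these are related by locally
constant matrices. Fix a bundle map $\sigma:E\to\mathbb R^n$ with
$\chi\,\sigma(e)=e$, for instance the identification $E\cong W$, and put
\be\label{y}
y_i=\chi_\alpha b^\alpha_i,\qquad b_i=\sigma(e_i)\circ\rho .
\ee
Near $\Sigma$ the $y_i$ are independent SCC, and on overlaps they are related by
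the same locally constant matrices. Such a change of constraints leaves the DB
unchanged, also off $\Sigma$. The local DB's therefore define a single bracket
near $\Sigma$. It eliminates the constraints and obeys the Jacobi identity
strongly.

It remains to write this bracket in the form (\ref{br}). Let $\Gamma^I$ be
phase-space coordinates or, on a general manifold, the coordinates of an
embedding in Euclidean space. With $\dd b^\alpha_i=b^\alpha_{iI}\dd\Gamma^I$,
\be
\dd y_i=b^\alpha_i\,\dd\chi_\alpha
+b^\alpha_{iI}\big[\dd(\Gamma^I\chi_\alpha)-\Gamma^I\dd\chi_\alpha\big].
\ee
So locally the bracket has the form (\ref{br}) for the redundant set
$(\chi_\alpha,\Gamma^I\chi_\alpha)$. Since (\ref{br}) is affine in $M$, a
partition of unity joins the local matrices into a global one.

Finally, a flat bundle over a simply connected space has a global parallel
frame, and then (\ref{y}) is global. Hence:

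\begin{theorem}\label{t2}
The following are equivalent.
\begin{enumerate}
\item[(a)] Some set of SCC for $\Sigma$ has a Dirac-like bracket with
$J=\cO(\chi^2)$.
\item[(b)] Some set of SCC for $\Sigma$ has a Dirac-like bracket with $J=0$
strongly.
\item[(c)] The constraint bundle $E$ admits a flat connection.
\end{enumerate}
If $\Sigma$ is simply connected, they hold if and only if $\Sigma$ can be
defined globally by independent constraints.
\end{theorem}

Two additions will be used in the examples.

{\it Other brackets.} Let $\{\,,\}'$ be any antisymmetric bracket that obeys the
Leibniz rule and agrees with $\{\,,\}^*$ on $\Sigma$. Suppose that
\be\label{ab}
\{\chi_\alpha,\chi_\beta\}'=\cO(\chi^2).
\ee
Then $\{\cI,\cI\}'\subset\cI^2$. So for $\varphi\in\cI$ the class of
$\{F,\varphi\}'$ modulo $\cI^2$ depends only on $f=F|_\Sigma$, and it is a
derivation in $f$. It therefore defines a connection $\nabla_{X_f}\varphi$, and
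(\ref{curv}) holds again.

{\it Symmetries.} Let a Lie algebra $\mathfrak g$ act by infinitesimal canonical
transformations that preserve $\cI$ and the new bracket. Then it preserves
$\nabla$. If $\nabla$ is flat, the germs of parallel sections at $z\in\Sigma$
form an $r$-dimensional representation of $\mathfrak g$. Evaluation at $z$ maps
this space isomorphically onto $E_z$, and commutes with the subalgebra
$\mathfrak g_z$ that fixes $z$. We obtain a purely local test:
\begin{quote}
(S) {\it If an invariant bracket, Dirac-like or obeying {\rm(\ref{ab})},
satisfies the Jacobi identity near $z$, then the representation of
$\mathfrak g_z$ on $E_z$ extends to a representation of $\mathfrak g$ on $E_z$.}
\end{quote}

\subsection{Fermionic constraints}

Let the phase space have canonical even coordinates $z^I$, ranging over an open
set $U$, and canonical odd coordinates $\xi^a$. Let all the SCC be odd:
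\be
\chi_\alpha=\ell_\alpha+\cO(\xi^3),\qquad
\ell_\alpha=\ell_{\alpha a}(z)\,\xi^a .
\ee
The constraint bundle $E$ is now the bundle over $U$ spanned by the linear parts
$\ell_\alpha$. Regularity means that locally $r$ constraints with independent
linear parts generate $\cI$, and $C$ has rank $r$ at $\xi=0$.

Call an even, graded antisymmetric bracket $\{\,,\}'$ obeying the Leibniz rule
{\it admissible} if
\be\label{adm}
\{\,\cdot\,,\cI\}'\subset\cI,\qquad \{z^I,z^J\}'=\{z^I,z^J\}+\cO(\xi^2).
\ee
Dirac-like brackets are admissible, because $\{z^I,\chi_\alpha\}=\cO(\xi)$. So
is every bracket that agrees with one of them on $\Sigma$.

Take $F$ even and $\varphi\in\cI$ odd. Then $\{F,\varphi\}'$ is an odd element
of $\cI$, so its linear part is a section of $E$. This section is zero in two
cases.
\begin{itemize}
\item If $\varphi=\cO(\xi^3)$, it is zero because $\{F,\cdot\}'$ is an even
derivation.
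\item If $F=\cO(\xi^2)$, it is zero by the Leibniz rule, because
$\{\xi^a,\varphi\}'$ is an even element of $\cI$ and hence is $\cO(\xi^2)$.
\end{itemize}
The section thus depends only on $f=F|_{\xi=0}$ and on the linear part $\ell$ of
$\varphi$. It is a derivation in $f$, and by (\ref{adm}) it obeys the Leibniz
rule of a connection in $\ell$. We denote it by $\nabla_{X_f}\ell$, where the
fields $X_f=\{f,\cdot\}$ span the tangent spaces of $U$. With two even arguments
the Jacobi identity has no grading signs, so as in (\ref{curv})
\be\label{oddcurv}
J(f,g,\varphi)=R(X_f,X_g)\,\ell+\cO(\xi^3).
\ee
Conversely, if $E$ is flat, the construction (\ref{y}) applies with
$\rho(z,\xi)=z$ and $\Gamma^I=z^I$. The coefficients $b_i^\alpha$ are even, so
nothing else changes.

\begin{theorem}\label{t3}
For fermionic SCC, an admissible bracket with the strong Jacobi identity exists
if and only if $E$ admits a flat connection. In that case it can be chosen
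Dirac-like.
\end{theorem}

The proof of (S) uses only the invariance and flatness of $\nabla$. Hence (S)
holds for all admissible brackets, with $z\in U$, when $\mathfrak g$ acts
linearly on $z$ and $\xi$.

\section{Examples}

\subsection{Brink-Schwarz superparticle in $D=3,4,6,10$}

Put $k=D-2=1,2,4,8$. The spinor $\theta$ of the superparticle \cite{bs} has $2k$
real components. Let $\gamma_1,\ldots,\gamma_{k+1}$ be real symmetric
$2k\times2k$ matrices with $\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}$, and
write $\ps=p^0+p^i\gamma_i$ and $\tilde{\ps}=p^0-p^i\gamma_i$. The metric is
mostly minus. The fermionic constraints are
\be
d_\alpha=\Pi_\alpha+i(\ps\,\theta)_\alpha\approx0,\qquad
\{d_\alpha,d_\beta\}\propto\ps_{\alpha\beta}.
\ee
On the mass shell $p^2=0$ the combinations $\tilde{\ps}\,d$ are first class, and
$k$ SCC remain.

By a {\it separation} on a region $U$ of the bosonic variables we mean a choice
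of SCC
\be
\chi_A=T_A{}^\alpha(z)\,d_\alpha,\qquad
{\rm rank}\,T={\rm rank}\,(T\ps\,T^T)=k .
\ee
The $d_\alpha$ have independent linear parts, so $E_z$ is the row space of
$T(z)$. The Lorentz covariant separation of \cite{dal,ads} is
\be\label{sep}
T=\tilde{\ns},\qquad n=x^2p-\big(x\cdot p+\sqrt\Delta\big)\,x,\qquad
\Delta=(x\cdot p)^2-x^2p^2 .
\ee
Here $n^2=0$ and $T\ps\,T^T=2(n\cdot p)\,T$, so its domain is $\Delta>0$,
$n\cdot p\ne0$.

We say that $U$ {\it contains a celestial sphere} if there is a smooth family of
points $z(u)\in U$, $u\in S^k$, with momentum a nonzero multiple of $(1,u)$. The
domain of (\ref{sep}) contains one. Indeed, $x=(1,0,\ldots,0)$ and $p=(1,u)$
give $\Delta=1$ and $n\cdot p=-2$.

On such a sphere $\ps$ is a nonzero multiple of the orthogonal projector on the
$k$-dimensional space
\be
\cH_u=\{\lambda\in\mathbb R^{2k}:\ (u^i\gamma_i)\lambda=\lambda\}.
\ee
The rank condition gives $E_z\cap\ker\ps=0$, so $\ps$ maps $E_{z(u)}$
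isomorphically onto $\cH_u$. Thus, for every separation, $E$ restricts on the
sphere to the bundle $\cH$.

This is the Hopf bundle, whose role in these dimensions is well known
\cite{bc}. We derive the one property we need. If $\lambda\in\cH_u$ has unit
length, the Clifford relation gives $\lambda^T\gamma_i\lambda=u_i$. So
$(u,\lambda)\mapsto\lambda$ is a continuous injection of the unit sphere bundle
of $\cH$, a closed manifold of dimension $2k-1$, into $S^{2k-1}$. By invariance
of domain it is a homeomorphism. The Gysin sequence with $\mathbb Z_2$
coefficients \cite{ms} then contains
\be
H^0(S^k)\ \xrightarrow{\ \cup\,w_k(\cH)\ }\ H^k(S^k)\ \longrightarrow\
H^k(S^{2k-1}).
\ee
For $k\ge2$ the last group is zero, so the Stiefel-Whitney class $w_k(\cH)$ is
nonzero and $\cH$ is not trivial. Since $S^k$ is simply connected, $\cH$ has no
flat connection. By (\ref{oddcurv}) we conclude:

\begin{quote}
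{\it In $D=4,6,10$, take any separation on a region containing a celestial
sphere, and any admissible bracket. Then some $J(z^I,z^J,\chi_A)$ has a nonzero
linear part at a point of that sphere.}
\end{quote}

The failure occurs on the mass shell. It is not removed by imposing
$\tilde{\ps}\,d=0$, because those constraints span $\ker\ps$, which meets $E_z$
only in zero. Nor does it help to adjoin auxiliary fermions $\zeta$ with SCC
$\zeta=0$. That adds a trivial bundle to $E$ and leaves $w_k$ unchanged. An
irreducible set obtained by such an enlargement, as in \cite{biz}, can therefore
exist only on smaller regions. The light-cone separation, with constant $n$,
escapes because $n\cdot p\neq0$ removes one point from the sphere.

With Lorentz invariance the obstruction is even local. At a point with
$\Delta>0$, the vectors $x$ and $p$ span a Lorentzian plane. The rotations
$so(k)$ orthogonal to this plane fix the point. For $k\geq2$ they act
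nontrivially on $E_z$, since their generators $\frac12\gamma_i\gamma_j$ are
invertible. By (S), this action would have to extend to the rotation algebra
$so(k+1)$, which is compact and simple for $k=2,4,8$. A real $k$-dimensional
representation of it takes values in a copy of the smaller algebra $so(k)$, and
so is trivial. Hence in $D=4,6,10$ no Lorentz invariant admissible bracket for
(\ref{sep}) obeys the Jacobi identity on any open set.

For $D=3$ the outcome is the opposite. Now $E$ is a line bundle. Choose $v$ in
the row space of $T$ with $|v^T\ps\,v|=1$. The constraint $y=v^\alpha d_\alpha$
is defined up to sign, so
\be
\{F,G\}^*=\{F,G\}-\{F,y\}\,\{y,y\}^{-1}\{y,G\}
\ee
is defined on all of $U$ and obeys the Jacobi identity strongly. For
(\ref{sep}) it is also Lorentz invariant. Yet $\cH$ is the M\"obius bundle,
since its unit sphere bundle is connected, and so no global independent
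constraint exists. This shows that simple connectedness is needed in the last
statement of Theorem~\ref{t2}, in its fermionic version.

\subsection{Fractional spin particle in $2+1$ dimensions}

Take the metric $(+,-,-)$, with $\epsilon_{012}=\epsilon^{012}=1$ and
\be
\{x^\mu,p_\nu\}=\delta^\mu_\nu,\qquad
\{S_\mu,S_\nu\}=\epsilon_{\mu\nu\lambda}S^\lambda .
\ee
The momentum is timelike, and $S$ lies on one sheet of a hyperboloid
$S^2=s^2>0$. The SCC used in \cite{ads} make spin and momentum parallel:
\be
\chi_\mu=\epsilon_{\mu\nu\lambda}S^\nu p^\lambda,\qquad p^\mu\chi_\mu=0,\qquad
C_{\mu\nu}=(S\cdot p)\,\epsilon_{\mu\nu\lambda}p^\lambda .
\ee
The pair $(x,p)$ gives coordinates on $\Sigma$. The brackets of \cite{ads}
depend on a vector $K$ with $K\cdot p\neq0$. In our conventions, with
$\kappa=K/(K\cdot p)$,
\be\label{MK}
M^{\mu\nu}=-\frac{\epsilon^{\mu\nu\lambda}\kappa_\lambda}{S\cdot p},\qquad
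Q^\mu{}_\nu\equiv(MC)^\mu{}_\nu=\delta^\mu_\nu-p^\mu\kappa_\nu .
\ee
All four relations (\ref{proj}) hold. Moreover
$\chi\,\delta Q=-(\chi\cdot\delta p)\,\kappa$, and $\kappa M=0$ gives
$\kappa\,\delta Q\,M=-\delta\kappa\,M$. So (\ref{exact}) becomes
\be\label{any}
J=\sum_{\rm cyc}\big[(\chi\cdot\delta_Fp)\,\delta_G\kappa_\mu
-(\chi\cdot\delta_Gp)\,\delta_F\kappa_\mu\big]\,M^{\mu\nu}\{\chi_\nu,H\}.
\ee

If $K$ has constant direction, then $\delta\kappa\propto\kappa$ and $J=0$
strongly. Conversely, $R=0$ requires $(v\cdot\dd p)\wedge\dd\kappa\,M=0$ on
$\Sigma$ for every $v$ orthogonal to $p$. The forms $v\cdot\dd p$ span a
two-dimensional space, so $\dd\kappa\,M=0$, that is,
$\dd\kappa\propto\kappa$. Hence the Jacobi identity fails at first order unless
the direction of $K$ is locally constant on $\Sigma$.

For the Poincar\'e covariant choice $K=p$, eq.~(\ref{any}) gives exactly
\be
J(x^\mu,x^\nu,\chi_\lambda)=
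\frac{\chi^\mu\,Q^\nu{}_\lambda-\chi^\nu\,Q^\mu{}_\lambda}{p^2}.
\ee
This can be checked directly from
\[
\{x^\mu,\chi_\lambda\}^*=-\frac{\chi^\mu p_\lambda}{p^2},\qquad
\{x^\mu,x^\nu\}^*=-\frac{\epsilon^{\mu\nu\lambda}S_\lambda}{p^2},\qquad
\{S_\mu,\chi_\lambda\}^*=\{p_\mu,\chi_\lambda\}^*=0 .
\]

The Moore-Penrose inverse of $C$, proposed in \cite{ch2}, is (\ref{MK}) with
numerical components $K_\mu=p^\mu$. This direction is not constant, so that
bracket also violates the identity. The proof in \cite{ch2} starts from a form
of $C$ with constant kernel, and the example shows that this assumption cannot
simply be dropped.

Finally, let $\{\,,\}'$ be any Poincar\'e invariant bracket that obeys the
Leibniz rule and agrees with $\{\,,\}^*$ on $\Sigma$. At $z=(x,p)\in\Sigma$,
consider the Lorentz algebra $sl(2,\mathbb R)$ centred at $x$. The rotation
about $p$ fixes $z$. Its generator has eigenvalues $\pm i$ on $E_z$ and acts as
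zero on $\Lambda^2E_z$. The bracket of two constraints, taken modulo $\cI^2$, is
an invariant map $\Lambda^2E_z\to E_z$. It must therefore vanish, which is
(\ref{ab}), and (S) applies. But in a two-dimensional representation of
$sl(2,\mathbb R)$ the rotation generator has eigenvalues $0$ or $\pm i/2$.
Therefore:

\begin{quote}
{\it No Poincar\'e invariant extension of the reduced bracket, of any form,
obeys the Jacobi identity in a neighbourhood of a point of $\Sigma$.}
\end{quote}

\section{Conclusion}

The Jacobi identity on the constraint surface, proved in \cite{ads}, extends off
the surface precisely when the constraint bundle is flat. For a given projector,
the curvature $P\,\dd P\wedge\dd P$ is the only obstruction, provided the
constraints may be changed at second order and $M$ adjusted accordingly. The
superparticle in $D=4,6,10$ meets a topological obstruction, which disappears in
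$D=3$. The fractional spin particle admits strong brackets, but none that is
Poincar\'e invariant.

We have assumed finitely many degrees of freedom and regular SCC of a single
Grassmann parity. The negative results concern brackets on the unreduced phase
space. They do not exclude quantizing $\Sigma$ itself, or using the weakly
associative products of \cite{bgl}.

\end{document}
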